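\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{hyp}[lemma]{Hypothesis}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the classification of\\
finite simple groups acting with fixity $4$}}
\end{center}
\begin{center}
Claude\\
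Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent Abstract:

We give a short proof of the theorem of Baumeister, H\"ahndel, Magaard, Salfeld and
Waldecker that lists the transitive actions of finite simple groups with fixity $4$.
Apart from $\PSL_2(q)$ and a few small groups, all groups of Lie type are treated
together, by means of regular semisimple elements and the Weyl group. The proof uses the
classification of finite simple groups and the Atlas, but no computer calculations.

\section{Introduction}

A permutation group has \textbf{fixity} $k$ if $k$ is the largest number of points fixed
by a nontrivial element. Fixity at most $4$ is of interest for compact Riemann surfaces
of genus at least $2$, because Schoeneberg's criterion for Weierstrass points requires an
automorphism with at least five fixed points. Magaard and Waldecker studied fixity $2$
and $3$ in \cite{MW2} and \cite{MW3}. The simple groups of fixity $4$ were determined in
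\cite[Theorem~1.3]{BHMSW}, and the recent analysis of arbitrary finite groups of
fixity~$4$ in \cite{BHMMW} builds on that result. Here we give a new proof of it.

\begin{thm}\label{main}
Let $G$ be a finite non-abelian simple group acting transitively and faithfully with
fixity $4$, and let $H$ be a point stabilizer. Then $(G,H)$ is, up to isomorphism, one of
the following pairs.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$G$ & $H$ & Comments\\ \hline
$\PSL_2(7)$ & $C_2$, $\Sym_3$ &\\
$\PSL_2(8)$ & $C_2$, $\Sym_3$, $D_{14}$, $D_{18}$ &\\
$\PSL_2(9)\cong\Alt_6$ & $C_2$, $\Sym_3$, $3^2$, $D_{10}$, $3^2{:}C_2$ &\\
$\PSL_2(11)$ & $C_3$, $\Alt_4$ &\\
$\PSL_2(13)$ & $C_3$, $\Alt_4$, $C_{13}{:}C_3$ &\\
$\PSL_2(q)$, $q\ge17$ & $C_{(q-1)/4}$, index $2$ in a Borel subgroup & $q\equiv1$ mod $4$\\
 & $C_{(q+1)/4}$ & $q\equiv-1$ mod $4$\\
$\Alt_7$ & $C_5$, $\Alt_6$ &\\
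$\PSU_3(3)$ & $3^{1+2}{:}C_8$ &\\
$\PSU_4(3)$ & $C_5$ &\\
$\PSp_4(q)$, $q\ge3$ & $C_{(q^2+1)/(2,q+1)}$ & $\PSp_4(3)\cong\PSU_4(2)$\\
$\Sz(q)$, $q\ge8$ & $C_{q+\sqrt{2q}+1}$, $C_{q-\sqrt{2q}+1}$ &\\
$P\Omega_8^-(q)$ & $C_{(q^4+1)/(2,q+1)}$ &\\
${}^3D_4(q)$ & $C_{q^4-q^2+1}$ &\\
${}^2G_2(q)$, $q\ge27$ & $C_{(q-1)/2}$, Frobenius of order $q^3(q-1)/2$ &\\
$M_{11}$ & $C_5$, $C_{11}{:}C_5$, $\PSL_2(11)$ &\\
$M_{12}$ & $M_{11}$ & two classes\\
$M_{22}$ & $C_5$, $C_{11}{:}C_5$ &\\
$J_1$ & $C_{15}$ &
\end{tabular}
\end{center}

\medskip
The proof in \cite{BHMSW}, which is the only earlier one known to us, starts with a long
analysis of $3$-fusion. It then applies the classifications of simple groups with a
strongly $r$-embedded subgroup for odd $r$ and with small Sylow $3$-subgroups. The series
of groups of Lie type are examined one at a time, using primitive prime divisors and
their subgroup structure, and several dozen groups are settled with \texttt{GAP}.

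None of these steps is needed here. For a group of Lie type in characteristic $p$ we ask
only whether $p$ divides $|H|$. If it does, then, small cases aside, all proper parabolic
subgroups containing a given Sylow $p$-subgroup stabilize the same set of at most four
points, and so $G$ has Lie rank $1$. If it does not, then all nontrivial elements of $H$
are regular semisimple. The smallest prime dividing the order of a four point stabilizer
now leads to a maximal torus whose Weyl group is cyclic of order dividing $4$. There are
very few such tori, and they account for the cyclic point stabilizers in the infinite
series.

Several ingredients are known. The two lemmas in Section~2 are standard and appear in
similar form in \cite{BHMSW}, as does a description of the orbits of Sylow $3$-subgroups.
The reduction to sectional $2$-rank at most $4$ is due to Ronse \cite{Ro2}, and the idea
of combining it with the theorems of Bender and of Gorenstein and Harada is taken from
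\cite{BHMSW}. We include short proofs of what we need, so that no result of \cite{BHMSW}
is used. The bound for the order of a regular element goes back to Kostant \cite{Ko}, and
our use of maximal tori resembles that of Williams in his work on prime graphs \cite{Wi}.

Sections 2 and 3 contain the general arguments. We deal with $\PSL_2(q)$ in Section~4,
with almost all other groups of Lie type in Section~5, and with the remaining simple
groups in Section~6. These results are put together in Section~7.

\section{Preliminaries}

We write $\fix(X)$ for the set of fixed points of an element or subgroup $X$, and $n_p$
for the $p$-part of an integer $n$. Cyclic, dihedral and semi-dihedral groups of order
$n$ are denoted by $C_n$, $D_n$ and $SD_n$, and the four-group counts as dihedral. For
$\eps=\pm1$ we use $\PSL^\eps_m(q)$ for the linear and unitary groups. Other notation
follows \cite{Atlas}. The next hypothesis is in force throughout.

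\begin{hyp}\label{hyp}
The finite non-abelian simple group $G$ acts transitively and faithfully with fixity $4$
on $\Omega$. The set $\Delta\subseteq\Omega$ has size $4$, its point-wise stabilizer $K$
is nontrivial, and $N$ is its set-wise stabilizer. Moreover $\alpha\in\Delta$ and
$H:=G_\alpha$.
\end{hyp}

\begin{lemma}\label{basic}
Let $1\ne X\le H$ and $1\ne x\in H$.
\begin{enumerate}
\item[(a)] If $A\le N_G(X)$, then $A$ stabilizes $\fix(X)$ and $|A:A\cap H|\le4$. If $A$
is also perfect, then $A\le H$.
\item[(b)] Let $x_1,\dots,x_k$ represent the $H$-classes in $x^G\cap H$. Then
\[|\fix(x)|=\frac{|C_G(x)|\cdot|x^G\cap H|}{|H|}=\sum_{i=1}^k|C_G(x_i):C_H(x_i)|.\]
\item[(c)] If $r\ge5$ is prime and $X\le R\in\Syl_r(G)$, then $\fix(X)=\fix(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $|\fix(X)|\le4$ and $\Sym_4$ is soluble. For (b), count the pairs
$(y,\omega)$ with $y\in x^G$ and $\omega\in\fix(y)$. In (c), if $X<R$, then the larger
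group $N_R(X)$ acts trivially on $\fix(X)$, and we use induction on $|R:X|$.
\end{proof}

\begin{lemma}\label{four}
Suppose that $|H|$ is coprime to $6$, and let $r$ be a prime divisor of $|K|$. Then
$|N|=4|K|$, and $N_G(X)\le N$ whenever $1\ne X\le K$. Moreover, $K$ contains some
$R\in\Syl_r(G)$, and $|N_G(R)|_2=4$.
\end{lemma}

\begin{proof}
We have $N_G(X)\le N$ because $\fix(X)=\Delta$, and $R$ exists by Lemma~\ref{basic}(c).
If $\delta=\alpha^g\in\Delta$, then $R^{gh}=R$ for some $h\in G_\delta$ by Sylow's
Theorem. Hence $N_G(R)$ is transitive on $\Delta$. Finally, $N_\alpha/K$ embeds in
$\Sym_3$ and has order coprime to $6$, so $N_\alpha=K$.
\end{proof}

Let $\cS$ consist of the groups $\Alt_m$ with $m\ge7$, the sporadic groups, and
\[\PSL_3(3),\quad \PSU_3(3),\quad \PSp_4(3),\quad \PSL_3(4),\quad {}^2F_4(2)'.\]
We call a simple group of Lie type \textbf{generic} if it is isomorphic neither to a
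group $\PSL_2(q)$ nor to a member of $\cS$. A generic group has only one defining
characteristic.

\section{From Sylow orbits to the 2-structure}

An orbit is called \textbf{short} if it has length at most $4$, and \textbf{long}
otherwise. A $2$-group has sectional rank at most $4$ if each of its subgroups can be
generated by four elements. We use the following published results.

\begin{itemize}
\item (Fomin \cite{Fo}, see also \cite[Section 1]{Ro1}.) A $2$-group in which some
involution has a centralizer of order at most $8$ has sectional rank at most $4$.
\item (Aschbacher \cite{As}.) Let $D$ be a normal set of involutions in a finite group
that contains the product of any two distinct commuting members. If the commuting graph
on $D$ is disconnected, then $\langle D\rangle$ has a strongly embedded subgroup.
\item (Bender \cite{Be}.) A simple group with a strongly embedded subgroup is
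$\PSL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$ with $q$ even. We call these the \textbf{Bender
groups}.
\item (Gorenstein and Harada \cite{GH}.) A non-abelian simple group whose Sylow
$2$-subgroups have sectional rank at most $4$ is a Bender group or one of the groups in
Lemma~\ref{even}(c) below.
\end{itemize}

\begin{lemma}\label{orbits}
Let $p$ be a prime and let $P$ be a $p$-subgroup of $G$.
\begin{enumerate}
\item[(a)] If at least five points lie in short $P$-orbits, then $P$ embeds in
$\Sym_4\times\Sym_4$.
\item[(b)] Suppose that $\omega^P$ is long and $P_\omega\ne1$. Then either $p=3$,
$|P_\omega|=|Z(P)|=3$ and $|P:P'|\le9$, or $p=2$ and $P$ has sectional rank at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a maximal $P$-invariant set of size at most $4$ and one further short
orbit. Their union has at least five points, so $P$ acts faithfully on it.

In (b) we have $p\le3$ by Lemma~\ref{basic}(c). Put $k:=3$ if $p=3$ and $k:=4$ if $p=2$.
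Choose $P_\omega\le Q\trianglelefteq Q^*\le P$ with $|Q:P_\omega|=k$ and $|Q^*:Q|=p$.
Then $\omega^{Q^*}$ contains a $Q$-orbit $\Lambda\ne\omega^Q$ of length $k$. If $p=3$,
then $P_\omega$ fixes $\omega^Q$ point-wise. So in both cases an element of $P_\omega$
that is trivial on $\Lambda$ fixes at least five points, and $P_\omega$ embeds in
$\Sym_k$. We also note that $Z(P)\cap P_\omega=1$, and that $|A:A'|\le|C_A(x)|$ for every
group $A$ and $x\in A$, because $x^A\subseteq xA'$.

If $p=3$, then $|P_\omega|=3$ and $|C_P(P_\omega)|\le9$ by Lemma~\ref{basic}(a), and the
claim follows.

Let $p=2$ and $A\le P$. First suppose that $A_\beta\ne1$ for some $\beta\in\omega^P$. As
$A_\beta$ embeds in $D_8$, it contains an involution $x$ with $|C_{A_\beta}(x)|\le4$.
Then $|A:A'|\le|C_A(x)|\le16$, so $A$ is generated by four elements. Otherwise $A$ lies
in a subgroup $A_1<P$ that is maximal subject to being semi-regular on $\omega^P$. Choose
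$A_1<A_2\le P$ with $|A_2:A_1|=2$. Some point stabilizer in $A_2$ is generated by an
involution $x$, whence $|C_{A_2}(x)|\le8$. By Fomin's theorem, $A$ is again generated by
four elements.
\end{proof}

Since $G$ consists of even permutations, every involution $t$ satisfies
$|\fix(t)|\equiv|\Omega|$ modulo $4$. So if $|H|$ is even, then all involutions with
fixed points fix the same number $f\in\{1,2,3,4\}$ of points, and $f\equiv|\Omega|$
modulo $4$. We keep this notation.

\begin{lemma}\label{even}
Suppose that $|H|$ is even and that $G$ is not a Bender group.
\begin{enumerate}
\item[(a)] There is an involution $t$ such that $C_G(t)/\langle t\rangle$ is not perfect.
\item[(b)] Either $f=4$ or the Sylow $2$-subgroups of $G$ are dihedral or semi-dihedral.
\item[(c)] $G$ is of Lie type in odd characteristic, or it is one of $\PSL_3(4)$,
$\Alt_7,\dots,\Alt_{11}$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $J_1$, $J_2$, $J_3$,
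$McL$, $Ly$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the set of involutions with fixed points. Assume that commuting members of $D$
always have the same fixed point set. Then $D$ contains the product of any two distinct
commuting members, and its commuting graph is disconnected because $G$ is transitive.
This contradicts the theorems of Aschbacher and Bender. So there are commuting $t,u\in D$
with $\fix(t)\ne\fix(u)$. Both sets have size $f$, and therefore $u$ acts nontrivially on
$\fix(t)$. This proves (a) and shows that $f\ge2$. Let
$\langle t,u\rangle\le S\in\Syl_2(G)$.

Suppose that $f\in\{2,3\}$. As $|\Omega|\equiv f$ modulo $4$, there is an $S$-invariant
set $\Lambda$ of size $f$. The kernel $S_0$ of $S$ on $\Lambda$ has index at most $2$,
and by symmetry we may suppose that $u\notin S_0$. Then $u$ has exactly two fixed points
outside $\Lambda$. No involution of $S_0$ fixes them, so $|C_{S_0}(u)|\le2$ and
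$C_S(u)=\langle t,u\rangle$. It is well known that $S$ is then dihedral or semi-dihedral
\cite[III.14.23 and III.11.9]{Hu}. This is (b).

Assume that $S$ has sectional rank at least $5$. Then $S$ does not embed in
$D_8\times D_8$. By Lemma~\ref{orbits}, the union $\Gamma$ of the short $S$-orbits has
size at most $4$ and contains $\fix(t)$ and $\fix(u)$. Since
$|\Gamma|\equiv|\Omega|\equiv f$ modulo $4$, we obtain $\fix(t)=\Gamma=\fix(u)$, which
is false. Now (c) follows from the theorem of Gorenstein and Harada.
\end{proof}

\section{The groups $\PSL_2(q)$}

\begin{lemma}\label{L2}
If $G=\PSL_2(q)$, then $H$ is as in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $q$ be a power of the prime $p$ and put $d:=(2,q-1)$. We use the following facts from
\cite[II.8]{Hu}. A subgroup $U\in\Syl_p(G)$ is elementary abelian of order $q$. Each of
its nontrivial elements has centralizer $U$ and has $(q-1)/d$ conjugates in $U$. A
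nontrivial cyclic $p'$-subgroup lies in a cyclic torus $T$ of order $(q\pm1)/d$, and its
normalizer is dihedral of order $2|T|$. All involutions are conjugate, and the order
$c_2$ of their centralizers is the multiple of $4$ among $q-1$, $q$, $q+1$. We go through
Dickson's list of subgroups \cite[II.8.27]{Hu}, and count fixed points with
Lemma~\ref{basic}(b).

\smallskip
\textbf{Case 1: $H$ is a cyclic $p'$-group.} Every nontrivial element of $H\le T$ fixes
$2|T:H|$ points, so $|T:H|=2$. Hence $q\ge7$ is odd and $|H|=(q-\eps)/4$, where
$q\equiv\eps$ modulo $4$.

\smallskip
\textbf{Case 2: $p$ divides $|H|$ and $H$ lies in the Borel subgroup $B=UT$}, where
$|T|=(q-1)/d$. We may write $H=U_0T_0$ with $1\ne U_0\le U$ and $T_0\le T$.

If $T_0=1$, then $4=|U:U_0|\cdot|x^G\cap U_0|$ for some $x\in U_0$. For odd $q$ this
gives $H=U$ and $q=9$. For even $q$ the second factor is the odd number $|U_0|-1$, so
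$|H|=2$ and $q=8$.

If $T_0\ne1$, then $2|T:T_0|=|N_G(T_0):N_H(T_0)|\le4$, and $|T_0|$ divides $|U_0|-1$. So
$T_0=T$ would force $H=B$, where the fixity is $2$. Thus $q\equiv1$ modulo $4$, $q\ge9$
and $|T_0|=(q-1)/4$. Either $U_0=U$ and $|B:H|=2$, or $|U_0|=q/3$. In the second case
$q/3-1=(q-1)/4$, so $q=9$ and $H\cong\Sym_3$.

\smallskip
\textbf{Case 3: $H\cong D_{2k}$, where $k\ge2$ divides the order of a torus $T$.}
Involutions fix $c_2/2$ points if $k$ is odd and $c_2(k+1)/(2k)$ points if $k$ is even.
If $c_2=4$, then $q\le5$ and $k=|T|$, and the fixity is at most $3$. Hence $c_2=8$ and
$k$ is odd. Therefore $(q,k)$ is $(7,3)$, $(8,3)$, $(8,7)$, $(8,9)$ or $(9,5)$.

\smallskip
\textbf{Case 4: $q$ is odd and $H$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$.} Involutions fix
$c_2/4$, $3c_2/8$ or $c_2/4$ points, respectively, so $q\le17$. Elements of order $3$ in
$H$ then fix $2c_3/3$, $c_3/3$ or $c_3/3$ points, where $c_3$ is the order of their
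centralizers in $G$:
\[\begin{array}{c|cccccc}
q&5&7&9&11&13&17\\ \hline
c_2&4&8&8&12&12&16\\
c_3&3&3&9&6&6&9
\end{array}\]
So $\Alt_4$ gives fixity $4$ exactly for $q\in\{11,13\}$. For $\Sym_4$ we need
$q\in\{7,9\}$. For $\Alt_5$ we need $q\in\{9,11\}$, and then elements of order $5$ fix
one point. In these four cases the fixity is $3$.

\smallskip
\textbf{Case 5: $H$ is $\PSL_2(q_0)$ or $\PGL_2(q_0)$, where $q$ is a proper power of
$q_0\ge4$.} Lemma~\ref{basic}(a), applied to $U$, gives $q/q_0\le4$. So $q=16$ and
$H\cong\Alt_5$. But then elements of order $3$ fix $15\cdot20/60=5$ points.

\smallskip
All pairs that we have found appear in the table.
\end{proof}

\section{Generic groups of Lie type}

\begin{hyp}\label{lie}
In addition to Hypothesis~\ref{hyp}, suppose that $G$ is generic and defined over a field
of order $q$ and characteristic $p$. We write $G=\bG^F/Z$, where $\bG$ is a simply
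connected simple algebraic group, $F$ is a Steinberg endomorphism and $Z=Z(\bG^F)$. Let
$\Phi$ be the root system of $\bG$, let $\ell\ge2$ be its rank and $W$ its Weyl group.
\end{hyp}

Our general references are \cite[Chapter 3]{Ca2} and \cite[Chapters 2--4]{GLS}.

\subsection{The case where point stabilizers have order divisible by $p$}

\begin{prop}\label{unip}
Suppose that Hypothesis~\ref{lie} holds and that $p$ divides $|H|$. Then
$G={}^2G_2(q)$, and $H$ is a Frobenius group of order $q^3(q-1)/2$.
\end{prop}

\begin{proof}
Let $U\in\Syl_p(G)$ with $U_\alpha\ne1$. We claim that all long $U$-orbits are regular.
For $p\ge5$ this is Lemma~\ref{orbits}(b). For $p=3$ it follows from the same lemma,
because $|Z(U)|\ge9$ in $G_2(3)$ and ${}^2G_2(q)$, while $|U:U'|\ge q^\ell>9$ in the
other generic groups. If $p=2$, then $G$ is $\Sz(q)$ or $\PSU_3(q)$ by
Lemma~\ref{even}(c). Here every involution of $U$ is central in $U$, so it fixes a whole
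$U$-orbit if it fixes one point of it. This proves the claim.

Moreover, $U$ does not embed in $\Sym_4\times\Sym_4$. Indeed $|U|\ge27$ for odd $p$, and
for $p=2$ we have $|U|\ge64$ and $U\not\cong D_8\times D_8$. By Lemma~\ref{orbits}(a),
the union $\Gamma$ of the short $U$-orbits has size at most $4$. It contains $\alpha$. If
$Q\le U$ and $|Q|>4$, then $\Gamma=\{\omega\in\Omega\mid Q_\omega\ne1\}$, and therefore
$N_G(Q)$ stabilizes $\Gamma$. Taking unipotent radicals for $Q$, we see that every proper
parabolic subgroup containing $U$ stabilizes $\Gamma$. These subgroups generate $G$ if
its Lie rank is at least $2$. Hence $G$ is $\PSU_3(q)$ with $q\ge4$, or $\Sz(q)$ or
${}^2G_2(q)$.

We recall some properties of these groups (see \cite{Wa} and
\cite[Sections 3.6, 4.2, 4.5]{Wil}). The soluble group $B=N_G(U)=UT$ is the only maximal
subgroup containing $U$. Here $T$ is cyclic, of order $(q^2-1)/(3,q+1)$ in the unitary
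case and of order $q-1$ otherwise. The Frattini quotient of $U$ is a chief factor of $B$
of order greater than $4$. There is a subgroup $T^*$ with $|T^*:T|=2$ and $T^*\cap B=T$.
On the cosets of $B$, the group $\Sz(q)$ has fixity $2$ and the other two groups have
fixity $q+1$.

A nontrivial image of $U$ in $\Sym(\Gamma)$ would have the same Frattini quotient as
$U$, which is too large. So $U\le H\le B$, and $H=UT_0$ with $T_0\le T$ and
$|T:T_0|\le|\Gamma|\le4$. In particular $T_0\ne1$. As $T^*$ normalizes $T_0$,
Lemma~\ref{basic}(a) gives $|T:T_0|\le2$. Since $H\ne B$, we conclude that $|B:H|=2$ and
that $q$ is odd.

In the unitary case $8$ now divides $|T|$, so $H$ contains an involution. Its centralizer
contains the perfect group $\SL_2(q)$, contrary to Lemma~\ref{basic}(a) and the
solubility of $H$. Hence $G={}^2G_2(q)$. Here $T_0$ has odd order $(q-1)/2$ and acts
fixed-point-freely on $U$.
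\end{proof}

\subsection{The case where point stabilizers have order coprime to $p$}

Let $x\in G$ be semisimple. A pre-image $\hat x\in\bG^F$ lies in a maximal torus of
$\bG$. The roots are trivial on $Z$, so we can evaluate them at $x$. Let $\nu(x)$ be the
number of positive roots with value $1$, and call $x$ \textbf{regular} if $\nu(x)=0$.

By Steinberg's theorem, $C_{\bG}(\hat x)$ is connected and reductive, and its roots are
those with value $1$ at $x$ (see \cite[Section 3.5]{Ca2} and \cite[Theorem 4.2.2]{GLS}).
So it is a maximal torus if $x$ is regular. Otherwise the image $L(x)\le C_G(x)$ of
$O^{p'}(C_{\bG}(\hat x)^F)$ is a nontrivial central product of groups of Lie type over
extensions of the field of order $q$. Its order has $p$-part at least $q\ge8$ if $G$ is a
Suzuki or Ree group, and $p$-part $q^{\nu(x)}$ in all other cases.

\begin{lemma}\label{cox}
Let $x\in G$ be semisimple of order $m$, and suppose that $\Phi$ has an irreducible
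subsystem $\Psi$ with Coxeter number $h>m$. Then $\nu(x)\ge1$. If $\Psi$ has rank less
than $\ell$, then $\nu(x)\ge2$.
\end{lemma}

\begin{proof}
Evaluation at $x$ gives a homomorphism $\mathbb{Z}\Psi\to\mathbb{Z}/m\mathbb{Z}$, which
we lift to $\lambda\colon\mathbb{Z}\Psi\to\mathbb{Z}$. Assume that $m$ divides no value
of $\lambda$ on $\Psi$. This property is preserved if we move $\lambda/m$ into the closed
fundamental alcove by the affine Weyl group of $\Psi$. Then $\lambda\ge1$ on the simple
roots and $\lambda\le m-1$ on the highest root. But this root has height $h-1$, a
contradiction.

So $\beta(x)=1$ for some $\beta\in\Psi$. If $\Psi$ has rank less than $\ell$, then some
$W$-conjugate of $\Psi$ avoids $\pm\beta$, because $W$ is irreducible. We apply the first
part to this conjugate.
\end{proof}

Recall that $h=3$ for type $A_2$, and $h\ge4$ for all other irreducible root systems of
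rank at least $2$.

\begin{lemma}\label{regular}
Suppose that Hypothesis~\ref{lie} holds and that $H$ is a $p'$-group. Then all nontrivial
elements of $H$ are regular, and $|H|$ is coprime to $6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a),
\[|N_G(\langle y\rangle)|_p\le4\quad\text{whenever } 1\ne y\in H.\tag{$*$}\]
Assume that $1\ne x\in H$ is not regular. Then $G$ is not a Suzuki or Ree group, and
$q^{\nu(x)}\le4$. By Lemma~\ref{basic}(a), $L(x)$ does not contain $\SL_2(4)$. So it
contains a subgroup $L$ isomorphic to $\SL_2(q)$ or $\PSL_2(q)$, where $q\in\{2,3\}$, and
$L\cap H$ is a $p'$-subgroup of index at most $4$ in $L$.

If $q=3$, then $L\cap H$ contains an involution $y$, and $\nu(y)\le1$ by $(*)$. By
Lemma~\ref{cox} this forces $\ell=2$. The only such generic group is $G_2(3)$. There
$|C_G(y)|=576$, contrary to $(*)$.

If $q=2$, then $L\cap H$ contains an element $y$ of order $3$. It is inverted in $L$, so
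$\nu(y)\le1$ by $(*)$. For $q=2$ there is no generic group with $\ell=2$ or with $\Phi$
of type $A_3$. Hence $\Phi$ has a subsystem of type $A_3$ or $B_2$ and of rank less than
$\ell$, contrary to Lemma~\ref{cox}. This proves the first assertion.

Now Lemma~\ref{cox} shows that $|H|$ is odd, and that $H$ can contain an element $y$ of
order $3$ only if $G=\PSL_3^\eps(q)$. Assume that this happens. As $y$ is regular, a
pre-image in $\SL_3^\eps(q)$ has the three cube roots of unity as its eigenvalues. So we
may suppose that it lies in a natural subgroup
$\SL_2(q)\le\GL_2^\eps(q)\le\SL_3^\eps(q)$. The group that it generates has a normalizer
of order $2(q-\eps)(q\pm1)$ in $\GL_2^\eps(q)$. For odd $q$ this is divisible by $8$,
contrary to Lemma~\ref{basic}(a). For even $q$, let $w\in\SL_2(q)$ be an involution
inverting $y$, and let $A$ be the image of $Z(\GL_2^\eps(q))$ in $G$. The elements of $A$
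are not regular, so $A\times\langle w\rangle$ intersects $H$ trivially. This group
normalizes $\langle y\rangle$, and hence the odd number $|A|=(q-\eps)/(3,q-\eps)$ equals
$1$. But then $q=2$ or $G=\PSL_3(4)$, and $G$ is not generic.
\end{proof}

For an $F$-stable maximal torus $\bT$ of $\bG$ we put $T:=\bT^F/Z$ and
$W_T:=N_{\bG^F}(\bT)/\bT^F$. The classes of such tori correspond to the $F$-conjugacy
classes of $W$, and $W_T$ is isomorphic to the corresponding $F$-centralizer in $W$
\cite[Section 3.3]{Ca2}.

\begin{lemma}\label{tori}
If $G$ is generic and $W_T$ is cyclic of order dividing $4$, then one of the following
holds.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|l|c}
 & G & |T| & |W_T|\\ \hline
1&\PSL_3^\eps(q) & (q^2-1)/(3,q-\eps) & 2\\
2&\Sz(q) & q-1 & 2\\
3&\PSL_5^\eps(q) & (q^4-1)/(5,q-\eps) & 4\\
4&\PSL_4^\eps(q) & (q^2+1)(q+\eps)/(4,q-\eps) & 4\\
5&\PSp_4(q) & (q^2+1)/(2,q+1) & 4\\
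6&P\Omega_8^-(q) & (q^4+1)/(2,q+1) & 4\\
7&{}^3D_4(q) & q^4-q^2+1 & 4\\
8&\Sz(q) & q\pm\sqrt{2q}+1 & 4\\
9&{}^2G_2(q) & q-1 & 2
\end{array}\]
\end{lemma}

\begin{proof}
For $\PSL_m^\eps(q)$, where $m\ge3$, the group $W_T$ is the centralizer of an element of
$\Sym_m$. The possible cycle types are $(2,1)$, $(4,1)$ and $(4)$. They give rows 1, 3
and 4.

In the other classical types, $\bT$ corresponds to a signed permutation
$w\in W(B_\ell)$. If $w$ has cycles of lengths $i_1,\dots,i_k$, then its centralizer $C$
in $W(B_\ell)$ has order at least $(2i_1)\cdots(2i_k)$. In types $B_\ell$ and $C_\ell$ we
have $W_T\cong C$. So $\ell=2$ and $w$ has order $4$, which is row 5. In types $D_\ell$
and ${}^2D_\ell$, where $\ell\ge4$, we have $W_T\cong C\cap W(D_\ell)$. So $|C|\le8$,
$\ell=4$ and $w$ is a single cycle. For a positive cycle,
$C=\langle w,-1\rangle\le W(D_4)$ has order $8$. The negative cycle gives row 6.

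For $G_2(q)$ the group $W$ is dihedral of order $12$, and its element centralizers are
four-groups or have order divisible by $3$. In the Weyl groups of types $F_4$, $E_6$,
$E_7$ and $E_8$, all element centralizers have order at least $8$ \cite{Ca1}, and this
also covers ${}^2E_6(q)$. For ${}^3D_4(q)$ and ${}^2F_4(q)$, every $W_T$ is a four-group
or has order at least $6$, except in row 7 (see the tables of maximal tori in \cite{DM}
and \cite{Sh}). Rows 2 and 8 contain all maximal tori of $\Sz(q)$. For ${}^2G_2(q)$ we
have $|W_T|=6$, except in row 9 (see \cite[Theorems 4.1 and 4.2]{Wil}).
\end{proof}

\begin{prop}\label{semisimple}
Suppose that Hypothesis~\ref{lie} holds and that $H$ is a $p'$-group. Then $H$ is cyclic.
Either $G=\PSU_4(3)$ and $|H|=5$, or $|H|$ is the odd part of $|T|$ in one of the rows
5--9 of Lemma~\ref{tori}.
\end{prop}

\begin{proof}
Let $r$ be a prime divisor of $|H|$. By Lemmas \ref{regular} and \ref{basic}(c) we have
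$r\ge5$, and $H$ contains some $R\in\Syl_r(G)$. So all nontrivial $r$-elements of $G$ are
regular. It follows that $r$ does not divide $|Z|$. For otherwise $G=\PSL_m^\eps(q)$,
where $r$ divides $(m,q-\eps)$, and $\diag(\zeta,\zeta^{-1},1,\dots,1)$ with $\zeta$ of
order $r$ is not regular.

Let $x\in Z(R)$ have order $r$, and let $\hat x$ be its unique pre-image of order $r$.
Then $\bT:=C_{\bG}(\hat x)$ is an $F$-stable maximal torus and $R\le C_G(x)=T$. Every
root of $\bT$ is injective on $R$, so $R$ is cyclic. Thus $\langle x\rangle$ is the only
subgroup of order $r$ in $T$. We deduce that
\[N_G(R)=N_G(\langle x\rangle)=N_{\bG^F}(\bT)/Z,\qquad C_G(R)=T,\qquad
N_G(R)/T\cong W_T.\tag{$**$}\]
As $W_T$ acts faithfully on $\langle x\rangle$, it is cyclic of order dividing $r-1$.

Now let $r$ be the smallest prime divisor of $|K|$, and choose $R\le K$. By
Lemma~\ref{four}, $|W_T|$ divides $(r-1,4|K|)$, which divides $4$. So Lemma~\ref{tori}
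applies. Lemma~\ref{four} also shows that $|T|_2\cdot|W_T|=4$, and that the largest
subgroup $O(T)$ of odd order in $T$ lies in $K$.

In rows 1 and 2 the number $|T|$ is odd or divisible by $8$, so they do not occur. In
rows 3 and 4 we have $T\le K$. This excludes row 3, because $q^4-1$ is divisible by $2$
or by $3$. In row 4, the group $\bT^F$ contains an element with eigenvalues
$\lambda,\lambda^{-1},\lambda,\lambda^{-1}$, where $\lambda$ has order $q+\eps$. It is
not regular, so its image in $K$ is trivial and $\lambda^2=1$. Hence $q+\eps\le2$. As $G$
is generic, it follows that $G=\PSU_4(3)$ and $|T|=5$.

In rows 4--9, $W$ is a $\{2,3\}$-group. Since $(**)$ holds for every prime divisor of
$|H|$, each Sylow subgroup of $H$ is central in its normalizer in $H$. By Burnside's
theorem $H$ has a normal $s$-complement for every prime $s$. So $H$ is nilpotent with
cyclic Sylow subgroups, and hence cyclic. Finally $H\le C_G(R)=T$, and therefore
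$H=O(T)$.
\end{proof}

\section{Alternating groups, sporadic groups and five small groups}

In this section $G\in\cS$. Centralizers, normalizers and maximal subgroups of individual
groups are taken from \cite{Atlas} and \cite[Tables 5.3a--z]{GLS}. We often use
Lemma~\ref{basic}(a) without reference.

\subsection{The case where point stabilizers have odd order}

We need the following facts about $G\in\cS$.
\begin{enumerate}
\item[(F1)] Every subgroup of order $3$ has a normalizer of even order.
\item[(F2)] If $G\ne J_1$, then some nontrivial $3$-subgroup has a normalizer of order
divisible by $8$.
\item[(F3)] If $G$ is not alternating and $X\le G$ has prime order at least $7$, then
$|N_G(X):C_G(X)|$ does not divide $4$.
\item[(F4)] Suppose that $5$ divides $|G|$, and that $G$ is not alternating and not one
of $M_{11}$, $M_{22}$, $\PSp_4(3)$, $\PSL_3(4)$. Then some subgroup of order $5$ has a
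normalizer of order divisible by $3$ or by $8$.
\end{enumerate}
In $\Alt_m$, elements of order $3$ are real, and the group generated by a $3$-cycle has a
normalizer of order $3(m-3)!$. For (F2) in $M_{11}$, $\PSL_3(3)$ and $\PSL_3(4)$, use the
subgroups $3^2{:}SD_{16}$, $3^2{:}\GL_2(3)$ and $3^2{:}Q_8$. Everything else can be read
from the centralizer orders and the algebraic conjugacy of the classes of prime order in
\cite{Atlas}. For instance, all groups in (F4) have elements of order $15$, except for
$M_{12}$ and ${}^2F_4(2)'$, where the normalizers have order $40$ and $200$.

\begin{lemma}\label{Sodd}
If $G\in\cS$ and $|H|$ is odd, then $(G,H)$ is as in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Suppose that $Y\le H$ has order $3$. By (F1), some involution acts on $\fix(Y)$, and it
has no fixed points. So $|\fix(Y)|\in\{2,4\}$, and $3$ does not divide $|\Omega|$. Then
every nontrivial $3$-subgroup $X$ fixes a point, whence $|N_G(X)|_2\le4$. By (F2) we have
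$G=J_1$. Here $N_G(Y)\cong D_6\times D_{10}$, so $H$ contains an element of order $15$.
All maximal subgroups of $J_1$ with such an element are conjugate to $N_G(Y)$, and
therefore $H\cong C_{15}$.

Now suppose that $|H|$ is coprime to $6$, and let $r\ge5$ be the smallest prime divisor
of $|K|$. Let $X\le G$ be any subgroup of order $r$. By Lemma~\ref{four}, $X$ is
conjugate to a subgroup of $K$ and $|N_G(X)|$ divides $4|K|$. So $|N_G(X)|$ is divisible
neither by $3$ nor by $8$, and $|N_G(X):C_G(X)|$ divides $4$.

If $G=\Alt_m$, then let $X$ be generated by an $r$-cycle. We have
$|N_G(X)|=r(r-1)(m-r)!/2$, so $m-r\le2$ and $r-1$ divides $8$. Hence $r=5$ and $m=7$. If
$G$ is not alternating, then $r=5$ by (F3), and $G$ is one of the four groups named in
(F4). In $\PSL_3(4)$ a Sylow $5$-normalizer has order $10$, contrary to Lemma~\ref{four}.

So $G$ is $\Alt_7$, $\PSp_4(3)$, $M_{11}$ or $M_{22}$, and $|H|/5$ divides $7$, $1$, $11$
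or $77$, respectively. The Sylow $5$-normalizers in $G$ have order $20$. Thus $H$ has
exactly $|H|/5$ Sylow $5$-subgroups, and this number is $1$ modulo $5$. It follows that
$H\cong C_5$, or that $G\in\{M_{11},M_{22}\}$ and $H\cong C_{11}{:}C_5$.
\end{proof}

\subsection{The case where point stabilizers have even order}

\begin{hyp}\label{heven}
In addition to Hypothesis~\ref{hyp}, suppose that $G\in\cS$ and that $t\in H$ is an
involution. Let $M$ be a maximal subgroup of $G$ containing $H$.
\end{hyp}

No member of $\cS$ is a Bender group, so Lemma~\ref{even} applies. Its part (a) excludes
$M_{23}$, $J_1$, $J_3$, $McL$ and $Ly$. These groups have one class of involutions, and
$C_G(t)/\langle t\rangle$ is the perfect group $2^3{:}\PSL_3(2)$, $\Alt_5$,
$2^4{:}\Alt_5$, $\Alt_8$ or $\Alt_{11}$, respectively. By parts (b) and (c), either $G$
is $\Alt_7$, $\PSL_3(3)$ or $M_{11}$, or else $f=4$ and $G$ is one of
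\[\Alt_8,\dots,\Alt_{11},\ J_2,\ \PSU_3(3),\ \PSp_4(3),\ \PSL_3(4),\ M_{22},\ M_{12}.
\tag{$\dagger$}\]

\begin{lemma}\label{dihedral}
Suppose that Hypothesis~\ref{heven} holds and that $G$ is $\Alt_7$, $\PSL_3(3)$ or
$M_{11}$. Then $(G,H)$ is $(\Alt_7,\Alt_6)$ or $(M_{11},\PSL_2(11))$.
\end{lemma}

\begin{proof}
Each of these groups has one class of involutions.

\smallskip
\textbf{Case 1: $G=\Alt_7$.} Here $|C_G(t)|=24$, and $|N_G(Y)|=72$ if $Y$ is generated by
a $3$-cycle. Assume that $M=(\Alt_4\times Y){:}C_2$. Involutions of $M$ outside
$\Alt_4\times Y$ have centralizers of order $4$ in $M$, so they do not lie in $H$. Hence
$|H|_2\le4$, and $C_H(t)$ must contain $Y$. Then $|H|\ge18$, and $H/Y\le M/Y\cong\Sym_4$
contains no transposition. So $H=\Alt_4\times Y$. But now a subgroup of order $3$ in
$\Alt_4$ has a normalizer of order only $9$ in $H$, which is impossible.

Thus $M$ is $\Alt_6$, $\PSL_2(7)$ or $\Sym_5$. In the last case $H$ is a $3'$-group,
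because subgroups of order $3$ in $M$ are generated by $3$-cycles and have normalizers of
order $12$ in $M$. So $C_H(t)$ is a $2$-group in all cases, which means that
$C_H(t)\cong D_8$ has index $3$ in $C_G(t)$. This holds for every involution of $H$, and
by Lemma~\ref{basic}(b) they are all conjugate in $H$. Hence $H$ is neither $D_8$ nor
$\Sym_4$, and so it is $\Alt_6$ or $\PSL_2(7)$. The second group gives an action of
degree $15$ with fixity $3$.

\smallskip
\textbf{Case 2: $G$ is $\PSL_3(3)$ or $M_{11}$.} Here $C_G(t)\cong\GL_2(3)$, so $C_H(t)$
is $\GL_2(3)$, $\SL_2(3)$, $SD_{16}$ or $D_{12}$. Again $H$ has one class of involutions.
This follows from Lemma~\ref{basic}(b) if $D_{12}$ occurs for some involution. Otherwise
every involution of $H$ is a square in $H$, and it follows from Sylow's Theorem, because
only one involution of $SD_{16}$ is a square.

As $|C_M(t)|\ge12$, the group $M$ is $\Sym_5$, $M_{10}$ or $\PSL_2(11)$, or it embeds in
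$3^2{:}\GL_2(3)$. If $M\cong\Sym_5$, then $C_H(t)\cong D_{12}$ contains even and odd
involutions, which is impossible. If $M$ is $M_{10}$ or $\PSL_2(11)$, then $G=M_{11}$ and
$C_H(t)$ is $SD_{16}$ or $D_{12}$, respectively. This subgroup is maximal in $M$ and has
several classes of involutions, so $H=M$. The action on the cosets of $M_{10}$ has
fixity~$3$.

Assume that $M$ embeds in $3^2{:}\GL_2(3)$. Every four-group in $\GL_2(3)$ contains the
central involution, so $H$ has no four-group. Hence $H$ is $\SL_2(3)$, or else
$G=\PSL_3(3)$ and $H=3^2{:}\SL_2(3)$. Let $Y\le C_H(t)$ have order $3$. Then $|N_H(Y)|$
is $6$ or $18$, respectively, whereas $|N_G(Y)|$ is $36$ in $M_{11}$ and $108$ in
$\PSL_3(3)$. The index is at least $6$, a contradiction.
\end{proof}

\begin{lemma}\label{ffour}
Suppose that Hypothesis~\ref{heven} holds and that $G$ is in the list $(\dagger)$. Then
$(G,H)$ is $(\PSU_3(3),3^{1+2}{:}C_8)$ or $(M_{12},M_{11})$.
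\end{lemma}

\begin{proof}
The fact that $f=4$ has two consequences.
\begin{enumerate}
\item[(i)] Every element of order $3$ in $C_G(t)$ fixes a point of $\fix(t)$.
\item[(ii)] If $t$ is $2$-central in $G$, then $|C_H(t)|=|C_G(t)|/4$ and
$t^G\cap H=t^H$.
\end{enumerate}
For (ii), note that $4$ divides $|\Omega|$ and hence $|C_G(t):C_H(t)|$, and apply
Lemma~\ref{basic}(b).

\smallskip
\textbf{Case 1: $G=\Alt_m$, where $8\le m\le11$.} If $t$ moves eight letters, then it
centralizes a subgroup of order $64$ in the alternating group on these letters. The
intersection of that subgroup with $H$ has order at least $16$, so it is not semi-regular
on the eight letters. We may therefore suppose that $t$ is a double transposition. By
(i), some $3$-cycle $y$ fixes a point $\beta\in\Omega$. The perfect group
$\Alt_{m-3}\le C_G(y)$ also fixes $\beta$, and so does every $3$-cycle disjoint from $y$.
Repeating this argument we reach all $3$-cycles, and then $G$ fixes $\beta$. This is
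false.

\smallskip
\textbf{Case 2: $G=J_2$.} As $|C_G(t)|$ is $1920$ or $240$, the group $H$ contains some
$R\in\Syl_5(G)$. There is a subgroup $X\le R$ of order $5$ with
$N_G(X)\cong\Alt_5\times D_{10}$, and $N_G(R)\cong5^2{:}D_{12}$. These are distinct
maximal subgroups of $G$. Both stabilize $\fix(X)=\fix(R)$, contrary to transitivity.

\smallskip
\textbf{Case 3: $G=\PSU_3(3)$.} We have $|C_G(t)|=96$, and elements of order $3$ in
$C_G(t)$ have centralizers of order $108$. With (i) it follows that $72$ divides $|H|$.
Hence $M\cong3^{1+2}{:}C_8$. As $C_8$ is irreducible on the Frattini quotient of
$3^{1+2}$, there is no subgroup of order $72$ in $M$. So $H=M$.

\smallskip
\textbf{Case 4: $G=\PSp_4(3)$.} Here $|C_G(t)|$ is $96$ or $576$, and all elements of
order $3$ have centralizers of order divisible by $27$. So again $72$ divides $|H|$.
Since $|G|_3=81$, Lemma~\ref{orbits}(b) shows that $27$ divides $|H|$. Therefore $M$ is a
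parabolic subgroup of order $648$, and $H$ contains a Sylow $2$-subgroup of $M$. Then $H$
contains a conjugate of the image of $\diag(1,-1,-1,1)$, because this involution lies in
a Borel subgroup. Its centralizer has order $576$. So $16$ divides $|H|$, which is false.

\smallskip
\textbf{Case 5: $G$ is $\PSL_3(4)$ or $M_{22}$.} There is one class of involutions. By
(ii) the same is true in $H$, and $c:=|C_H(t)|$ is $16$ or $96$, respectively. It follows
that $M=E{:}L$, where $E$ is an elementary abelian $2$-group. More precisely, $M$ is
$2^4{:}\Alt_5$ in the first case, and it is $2^4{:}\Alt_6$, $2^4{:}\Sym_5$ or
$2^3{:}\PSL_3(2)$ in the second. (The subgroup $\PSL_3(4)$ of $M_{22}$ has no involution
centralizer of order divisible by $96$.) Comparing $2$-parts, we see that
$e:=|H\cap E|\in\{4,8,16\}$. So all involutions of $H$ lie in $E$, and
\[|H|=c(e-1),\qquad |HE/E|=c(e-1)/e.\]
For $M_{22}$ the last number is $72$, $84$ or $90$, and $L$ has no subgroup of such an
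order. For $\PSL_3(4)$ it is $12$, $14$ or $15$, and only $12$ is possible. Let
$Y\le H$ have order $3$. An involution in $N_H(Y)$ would lie in $E$ and hence centralize
$Y$, whereas $|C_G(Y)|=9$. As $|H|=48$, it follows that $N_H(Y)=Y$. This has index $6$ in
$N_G(Y)$, a contradiction.

\smallskip
\textbf{Case 6: $G=M_{12}$.} In each of the two actions on $12$ letters, the $2$-central
involutions fix four letters and have centralizers of order $192$. The other involutions
fix no letter and have centralizers $C_2\times\Sym_5$. If $t$ is of the second kind, then
$H$ contains $C_2\times\Alt_5$, and hence a subgroup of order $8$. This cannot be
semi-regular on $12$ letters, so we may suppose that $t$ is $2$-central. By (ii), every
involution of $H$ that fixes a letter has a centralizer of order $48$ in $H$.

An element of order $3$ in $C_H(t)$ fixes a letter, so its centralizer in $G$ has order
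$54$. Hence $144$ divides $|H|$. This forces $M$ to be the stabilizer of a set of one,
two or three letters in one of the two actions. For three letters,
$M\cong3^2{:}\GL_2(3)$ and $H$ contains a Sylow $2$-subgroup of $M$. Its non-central
involutions fix a letter and have centralizers of order $12$ in $M$, which is impossible.
For two letters, $M\cong\mathrm{Aut}(\Alt_6)$ and $H$ contains an involution from
$\Alt_6$. It fixes a letter and has a centralizer of order $32$ in $M$, which is also
impossible. So $M\cong M_{11}$. Now $C_H(t)$ is maximal in $M$, and $9$ divides $|H|$.
Therefore $H=M$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The point stabilizers are conjugate, so we may suppose that Hypothesis~\ref{hyp} holds.
By the classification of finite simple groups, $G$ is a group $\PSL_2(q)$, a generic
group of Lie type, or a member of $\cS$.

The first case is Lemma~\ref{L2}. In the second case we use Proposition~\ref{unip} if the
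characteristic divides $|H|$, and Proposition~\ref{semisimple} if it does not. In the
third case we use Lemma~\ref{Sodd} if $|H|$ is odd. If $|H|$ is even, then the discussion
after Hypothesis~\ref{heven} leaves only the groups in Lemmas \ref{dihedral} and
\ref{ffour}. Each time $(G,H)$ appears in the table. \qed

\end{document}
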